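\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{identity}{Identity}
\newcommand{\Real}{{\bf R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Lie}{{\cal L}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\done}{\hfill$\Box$\vspace{.1in}}

\begin{document}

\title{Negative Energy and Rigidity with\\ Multiple Time Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hirsch, Payne, and Zhang recently proved a positive mass theorem for
initial data with several time dimensions. Their inequality assumes
that the second fundamental forms commute, and their embedding theorem
for the case of equality assumes that the data is umbilic. In this
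paper, we show that the first hypothesis cannot be dropped and that the
second one can. In every dimension $n\ge 3$, each compactly supported
nonplanar slice of Minkowski space is a limit of smooth vacuum data with
two time dimensions and negative total energy. Moreover, any
asymptotically flat data with two or more time dimensions satisfying the
dominant energy condition can be changed near infinity, keeping this
condition, so that its energy is as negative as we like. In the other
direction, every case of equality of the Hirsch-Payne-Zhang theorem
embeds into a generalized pp-wave, which we construct explicitly.
\end{abstract}

\section{Introduction}

According to the positive mass theorem, an isolated gravitating system
made of reasonable matter cannot have negative total energy, and its
energy equals the length of its momentum only in very special
spacetimes. The theorem was proved by Schoen-Yau \cite{SY} and by Witten
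\cite{WITTEN}. Through the work of many authors (see
\cite{EHLS,BW,HKLZ}) it is now known in any number $n\ge 3$ of space
dimensions. It is natural to ask how much of this depends on there being
exactly one time dimension.

Extra time dimensions occur in several physical models
\cite{BARS,VAFA}. They also occur in geometry as a tool. As explained in
\cite{HPZ}, the Dirac operators used for Gromov's cube inequality in
\cite{WXY} and for the shielded positive mass theorem in \cite{CLZ} may
be viewed as Witten's operator for data with more than one time.

A space-like $n$-dimensional submanifold of a manifold of signature
$(n,m)$ has one second fundamental form for each of its $m$ normal
directions. This leads to the following definitions, which we take from
Hirsch-Payne-Zhang \cite{HPZ}. For symmetric 2-tensors $k,k'$ on a
Riemannian manifold $(M^n,g)$, let
\[
 \pi(k)=k-(\tr k)g,\qquad J(k)=\Div\pi(k),
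\]
\[
 Q(k,k')=(\tr k)(\tr k')-\langle k,k'\rangle=-\langle k,\pi(k')\rangle,
 \qquad Q(k)=Q(k,k).
\]

\begin{definition}
Initial data with $m$ time dimensions consists of a smooth Riemannian
manifold $(M^n,g)$ and smooth symmetric 2-tensors $k^1,\dots,k^m$. Its
energy and momentum densities are
\[
 \mu=\frac12\Big(R+\sum_{\alpha=1}^m Q(k^\alpha)\Big),\qquad
 J^\alpha=J(k^\alpha),
\]
where $R$ is the scalar curvature of $g$. Let ${\cal J}$ be the
$m\times n$ matrix with rows $J^\alpha$ in an orthonormal frame. The
dominant energy condition is
\begin{equation}\label{dec}
 \mu\ge\|{\cal J}\|_{\tr},
\end{equation}
where $\|\cdot\|_{\tr}$ is the sum of the singular values. The data is
called vacuum if $\mu=0$ and ${\cal J}=0$.
\end{definition}

We write $\jx=(1+|x|^2)^{1/2}$, and $C^{l,a}_{-q}$ for the usual
weighted H\"older space of tensors which decay like $\jx^{-q}$ and gain
one power of decay with each derivative. Throughout the paper, $n\ge3$.

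\begin{definition}
The data is asymptotically flat if $M$ is connected, $\mu$ and the
$J^\alpha$ are integrable, and the complement of a compact set is
identified with the exterior of a ball in $\Real^n$ in such a way that
$g-\delta\in C^{2,a}_{-q}$ and $k^\alpha\in C^{1,a}_{-q-1}$ for some
$q>(n-2)/2$ and $0<a<1$. Its total energy and momenta are
\begin{align*}
 E&=\frac{1}{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}
 (\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r}\,dA,\\
 P^\alpha_i&=\frac{1}{(n-1)\omega}\lim_{r\to\infty}\int_{S_r}
 \pi(k^\alpha)_{ij}\frac{x^j}{r}\,dA,
\end{align*}
where $\omega$ is the area of the unit sphere. We let ${\cal P}$ be the
matrix with rows $P^\alpha$.
\end{definition}

When $m=1$ these are the classical notions. In \cite{HPZ}, a
pseudo-Riemannian spin manifold is called a \textit{generalized pp-wave}
if it has a nonzero parallel null spinor. We recall the meaning of null
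in section \ref{sec:equality}.

\begin{theorem}\label{thm:hpz}
(The Positive Mass Theorem with Multiple Time Dimensions,
Hirsch-Payne-Zhang, 2026 \cite{HPZ})\\
Let $(M^n,g,k^1,\dots,k^m)$, $m\le n$, be asymptotically flat initial
data on a spin manifold without boundary which satisfies the dominant
energy condition. If the $k^\alpha$ commute with each other as
endomorphisms of $TM$, then
\[
 E\ge\|{\cal P}\|_{\tr}.
\]
If equality holds, then $M$ is foliated by flat submanifolds of
codimension $m$. If in addition the data is umbilic, meaning that each
$k^\alpha$ is a function times $g$, then it embeds into a generalized
pp-wave.
\end{theorem}

Fang \cite{FANG} has extended the inequality to manifolds with trapped
boundary, again for commuting $k^\alpha$. A related inequality under a
different energy condition was studied earlier by Chen-Hijazi-Zhang
\cite{CHZ}; see remark 3.7 of \cite{HPZ} for a discussion.

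Two hypotheses in theorem \ref{thm:hpz} have no counterpart in the
classical theory. The first is commutativity. It is used once, to
discard a term containing $[k^\alpha,k^\beta]$ from Witten's identity,
and the only alternative offered in \cite{HPZ} is to add the size of
this term to the right hand side of inequality \ref{dec}. Since no
commutator appears in $\mu$, ${\cal J}$, $E$, or ${\cal P}$, one might
suspect that the hypothesis belongs to the proof and not to the theorem.
Our first result shows that it belongs to the theorem.

\begin{theorem}\label{thm:negative}
(The Negative Energy Theorem)\\
Let $f$ be a nonzero smooth function of compact support on $\Real^n$
with $|Df|<1$, and let $(g,h)$ be the metric and second fundamental form
of its graph in Minkowski space. Fix $l\ge0$ and $(n-2)/2<q<n-2$. Then
for all small $\epsilon>0$ there is asymptotically flat vacuum data
$(\Real^n,g_\epsilon,k^1_\epsilon,k^2_\epsilon)$ with
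\[
 E=-c\,\epsilon^2+O(\epsilon^3),\qquad c>0.
\]
Furthermore, $g_\epsilon-g=O(\epsilon^2)$ in $C^{l+2,1/2}_{-q}$, while
$k^1_\epsilon-h=O(\epsilon^2)$ and $k^2_\epsilon=O(\epsilon)$ in
$C^{l+1,1/2}_{-q-1}$.
\end{theorem}

Setting $k^3=\dots=k^m=0$ gives examples for every $m\ge2$, and taking
$f$ small gives examples arbitrarily close to the trivial data. Since
the examples are vacuum, no other choice of norm on ${\cal J}$ restores
positivity. Neither does requiring the extra tensors to be small. The
failure is also not confined to data near Minkowski space.

\begin{theorem}\label{thm:extension}
(Negative Energy Extensions)\\
Let $m\ge2$, and consider any asymptotically flat initial data on $M^n$,
possibly with compact boundary, which satisfies the dominant energy
condition. Given a compact set $\Omega\subset M$ and a number $E_0$,
there is asymptotically flat data on $M$ which satisfies the dominant
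energy condition, agrees with the given data on $\Omega$, and has energy
less than $E_0$.
\end{theorem}

For example, we may start with the exterior of a Schwarzschild black
hole with all $k^\alpha=0$. It follows that Fang's theorem needs
commutativity as well, and that inequality \ref{dec} alone gives no
lower bound for the energy in terms of the area of a horizon.

The second unfamiliar hypothesis is umbilicity. With one time dimension,
every case of equality embeds into a pp-wave \cite{BC,HZ}. Umbilicity is
a severe restriction, since for $k=\lambda g$ we have
$J(k)=(1-n)d\lambda$, so that umbilic asymptotically flat vacuum data
has all $k^\alpha=0$. Our third result removes this hypothesis.

\begin{theorem}\label{thm:rigidity}
(The Case of Equality)\\
Let $(M^n,g,k^1,\dots,k^m)$ satisfy the hypotheses of the inequality in
theorem \ref{thm:hpz}, and suppose that $E=\|{\cal P}\|_{\tr}$. Then
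$M\times\Real^m$ has a metric $\bar g$ of signature $(n,m)$ with the
following properties.
\begin{enumerate}
\item The induced metric on $M\times\{0\}$ is $g$, and the normal bundle
has a parallel orthonormal frame in which the second fundamental forms
are $k^1,\dots,k^m$.
\item There is a parallel totally null distribution $L$ of rank $m$, and
the bundle of spinors annihilated by $L$ is spanned by parallel null
spinors. In particular, $\bar g$ is a generalized pp-wave.
\item The curvature tensor of $\bar g$ satisfies $\bar R(A,B)=0$
whenever $A,B\in L^\perp$.
\end{enumerate}
\end{theorem}

The idea behind theorem \ref{thm:negative} is to treat the second time
dimension as a kind of matter, with energy density $-Q(k^2)/2$, living
on ordinary initial data. On a flat slice the total amount of this
matter is nonnegative. On a curved slice, however, the total energy
weights the density by the lapse $N$ of the static Killing field.
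Identity \ref{id:main} in section \ref{sec:identity} shows that at high
frequency the sign of the weighted integral is governed by the tensor
$\Hess N-(\Delta N)g-N\Ric$, and we prove that on every nonplanar slice
this tensor has the bad sign somewhere. We then solve the constraint
equations in section \ref{sec:vacuum} and deduce theorem
\ref{thm:extension} in section \ref{sec:extension}. The proof of theorem
\ref{thm:rigidity} in section \ref{sec:equality} can be read
independently.

\section{Slices of Minkowski Space}\label{sec:slices}

From here through section \ref{sec:vacuum}, $M$ is the graph $t=f(x)$ in
$(\Real\times\Real^n,-dt^2+\delta)$, where $f$ is smooth, has compact
support, and has Euclidean gradient $|Df|<1$. We identify $M$ with
$\Real^n$. Its future unit normal is
\[
 \nu=N(\partial_t+Df),\qquad N=(1-|Df|^2)^{-1/2},
\]
its metric is $g=\delta-df^2$, and its second fundamental form is
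$h_{ij}=N\partial_i\partial_jf$. Gradients, Hessians, and integrals are
taken with respect to $g$ unless we say otherwise. Then
\begin{equation}\label{graph}
 \partial_t=N\nu-\nabla f,\qquad \Hess f=Nh,
\end{equation}
and the Gauss and Codazzi equations give
\begin{equation}\label{gc}
 R+Q(h)=0,\qquad J(h)=0.
\end{equation}
Equation \ref{graph} is the flat case of the formulas for graphs in
static spacetimes in section 5 of Bray-Khuri \cite{BK}. Like them, we
will evaluate the Einstein tensor on the normal of the graph and the
static time direction. Outside the support of $f$ we have $g=\delta$,
$h=0$, and $N=1$.

For a variation $(\gamma,\sigma)$ of $(g,h)$, let $(\mu',J')$ denote the
resulting first variation of the classical densities
$\big(\frac12(R+Q(k)),J(k)\big)$. We need two facts about this linear
operator. The first is a form of the Regge-Teitelboim formula \cite{RT}.

\begin{lemma}\label{lem:flux}
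For every smooth variation $(\gamma,\sigma)$ and every open coordinate
ball $B_r$ containing the support of $f$,
\[
 2\int_{B_r}\big(N\mu'-J'(\nabla f)\big)\,dV
 =\int_{S_r}(\partial_i\gamma_{ij}-\partial_j\gamma_{ii})\frac{x^j}{r}\,dA.
\]
\end{lemma}

\textit{Proof:} If $(\gamma,\sigma)$ vanishes near the support of $f$,
then $2\mu'=\partial_i\partial_j\gamma_{ij}-\partial_j\partial_j\gamma_{ii}$
and the claim is the divergence theorem. Using a cutoff function, we may
therefore assume that $(\gamma,\sigma)$ has compact support in $B_r$. We
must show that the left hand side is zero.

Take Gaussian coordinates $(s,x)$ about $M$, and a cutoff $\chi(s)$ with
small support which equals one near $s=0$. The compactly supported
variation $\chi(s)(\gamma+2s\sigma)$ of the Minkowski metric induces the
variation $(\gamma,\sigma)$ on $M$. Let $G'$ be the variation of the
Einstein tensor. Since the background Einstein tensor vanishes, $G'$ is
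divergence free, and along $M$ we have
\begin{equation}\label{Gprime}
 G'(\nu,\nu)=\mu',\qquad G'(\nu,\cdot)|_{TM}=J'.
\end{equation}
The one form $G'(\partial_t,\cdot)$ is divergence free and has compact
support, so its flux through $M$ is zero. By equations \ref{graph} and
\ref{Gprime}, $G'(\partial_t,\nu)=N\mu'-J'(\nabla f)$. \done

The second fact is that compactly supported densities can be prescribed
freely at the linear level. We obtain the solution by adding Newtonian
potentials in $n+1$ different rest frames.

\begin{lemma}\label{lem:linear}
Let $\rho$ be a function and $F$ a one form on $M$, both smooth with
compact support. There is a smooth variation with $(\mu',J')=(\rho,F)$
such that $\partial^j\gamma=O(\jx^{2-n-j})$ and
$\partial^j\sigma=O(\jx^{1-n-j})$ for all $j$.
\end{lemma}

\textit{Proof:} A static metric $-\phi^2dt^2+\hat g$ has Einstein tensor
\[
 G_{00}=\tfrac12\hat R\phi^2,\quad G_{0j}=0,\quad
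 G_{ij}=\widehat\Ric_{ij}-\tfrac12\hat R\hat g_{ij}
 -\phi^{-1}\big(\widehat\Hess_{ij}\phi-(\hat\Delta\phi)\hat g_{ij}\big).
\]
(The computation in appendix B of \cite{BK} is valid in any dimension.)
Vary $\hat g=\delta$ by $w\delta$ and $\phi=1$ by $-\frac{n-2}{2}w$. The
variation of $\widehat\Ric-\frac12\hat R\hat g$ is
$-\frac{n-2}{2}(\partial^2w-(\Delta_\delta w)\delta)$, which cancels the
variation of the last term. Hence
\[
 G'=-\tfrac{n-1}{2}(\Delta_\delta w)\,dt\otimes dt.
\]
Now let $U$ be any constant unit time-like vector, and let $\beta$ be a
smooth function which is constant along $U$ and has compact support on
$U^\perp$. Taking $w$ to be a multiple of the Newtonian potential of
$\beta$ in the rest frame of $U$, we get a variation of the Minkowski
metric with $G'=\beta\,U^\flat\otimes U^\flat$. Its $j$th derivatives
are $O(\jx^{2-n-j})$ along $M$, because projection along $U$ is a linear
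isomorphism from $\{t=0\}$ to $U^\perp$.

Choose a basis $U_0,\dots,U_n$ of unit time-like vectors. The spacetime
covector along $M$ which takes the value $\rho$ on $\nu$ and restricts
to $F$ on $TM$ can be written as $\sum_A\zeta_AU_A^\flat$, where the
$\zeta_A$ are smooth with compact support. Since $\sup|Df|<1$, every
line parallel to $U_A$ meets $M$ exactly once, and does so
transversally. Thus there is a function $\beta_A$ as above with
$\beta_A\langle U_A,\nu\rangle=\zeta_A$ on $M$. The sum of the
corresponding variations has $G'(\nu,\cdot)=\sum_A\zeta_AU_A^\flat$, and
equation \ref{Gprime} finishes the proof. \done

\section{The Sign of the Energy in Two Special Cases}\label{sec:special}

This section is motivation and is not needed for the proofs. Data with
two time dimensions is vacuum exactly when $J(k^1)=J(k^2)=0$ and the
classical energy density of the metric and $k^1$ equals $-Q(k^2)/2$. If
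$k^2$ is approximately $\epsilon\kappa$, lemma \ref{lem:flux} leads us
to expect that
\[
 E\approx-\frac{\epsilon^2}{2(n-1)\omega}\int_MN\,Q(\kappa)\,dV.
\]
So we are looking for a tensor $\kappa$ with
\begin{equation}\label{goal}
 J(\kappa)=0\qquad\mbox{and}\qquad\int_MN\,Q(\kappa)\,dV>0.
\end{equation}

On the flat slice $f=0$ there is no such $\kappa$ in $L^2$. Indeed, with
$\pi=\pi(\kappa)$ we have $Q(\kappa)=(\tr\pi)^2/(n-1)-|\pi|^2$. The
equation $J(\kappa)=0$ says that the Fourier transform $\hat\pi(\xi)$
annihilates $\xi$. It therefore has rank at most $n-1$, so
$|\tr\hat\pi|^2\le(n-1)|\hat\pi|^2$ and $\int Q(\kappa)\,dV\le0$.

Next suppose that, inside some box, $f$ depends only on $x^1$. There the
slice is bent but intrinsically flat, and $N=N(s)$ is a function of
arclength in the $x^1$ direction. For $v$ supported in the box,
$\kappa=\Hess v$ has $J(\kappa)=0$, and in flat coordinates
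\[
 Q(\kappa)=\partial_i\partial_j\big(v_iv_j-|\nabla v|^2\delta_{ij}\big).
\]
Integrating by parts twice gives
\[
 \int_MN\,Q(\kappa)\,dV=-\int_MN''(s)\,\big(|\nabla v|^2-v_s^2\big)\,dV.
\]
This is positive if $v\ne0$ is supported where $N''<0$. The next section
carries out this calculation on an arbitrary slice.

\section{The Weighted Energy Identity}\label{sec:identity}

For a function $v$, let
\[
 S(v)=\Hess v-(\Delta v)g-v\Ric.
\]
This is the adjoint of the linearized scalar curvature operator
\cite{FM}. Commuting derivatives and using the contracted Bianchi
identity, we have
\begin{equation}\label{divS}
 J(\Hess v)=\Ric(\nabla v,\cdot),\qquad \Div S(v)=-\tfrac12v\,dR.
\end{equation}
Also, if $v$ has compact support and $k$ is any symmetric 2-tensor, then
$Q(\Hess v,k)=-\langle\Hess v,\pi(k)\rangle$ and integration by parts
give
\begin{equation}\label{parts}
 \int_Mu\,Q(\Hess v,k)\,dV
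 =\int_M\big[u\,J(k)(\nabla v)+\pi(k)(\nabla u,\nabla v)\big]\,dV
\end{equation}
for every smooth function $u$.

\begin{identity}\label{id:main}
(\textbf{The Weighted Energy Identity})\\
Let $\kappa=\Hess v+\sigma$, where $v$ is smooth with compact support
and $\sigma$ is smooth and square integrable. If $J(\kappa)=0$, then
\[
 \int_MN\,Q(\kappa)\,dV=\int_M\big[S(N)(\nabla v,\nabla v)
 +2\pi(\sigma)(\nabla N,\nabla v)+N\,Q(\sigma)\big]\,dV.
\]
\end{identity}

\textit{Proof:} By equation \ref{divS}, $J(\sigma)=-\Ric(\nabla v,\cdot)$.
Hence equation \ref{parts} yields
\begin{align*}
 \int N\,Q(\Hess v,\sigma)&=\int\big[-N\Ric(\nabla v,\nabla v)
   +\pi(\sigma)(\nabla N,\nabla v)\big],\\
 \int N\,Q(\Hess v)&=\int\big[N\Ric(\nabla v,\nabla v)
   +\pi(\Hess v)(\nabla N,\nabla v)\big].
\end{align*}
For the last term, two more integrations by parts give
\begin{align*}
 &\int\big[\Hess v(\nabla N,\nabla v)-\Delta v\,\langle\nabla N,\nabla v\rangle\big]\\
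 &\qquad=\int\big[2\Hess v(\nabla N,\nabla v)+\Hess N(\nabla v,\nabla v)\big]\\
 &\qquad=\int\big[-(\Delta N)|\nabla v|^2+\Hess N(\nabla v,\nabla v)\big].
\end{align*}
Now substitute into
$Q(\kappa)=Q(\Hess v)+2Q(\Hess v,\sigma)+Q(\sigma)$. \done

A metric with a positive function $N$ satisfying $S(N)\le0$ is called
substatic \cite{WWZ}. Among our slices, only the flat one has this
property.

\begin{lemma}\label{lem:substatic}
If $f$ is not identically zero, then $S(N)$ has a positive eigenvalue at
some point.
\end{lemma}

\textit{Proof:} By equations \ref{graph} and \ref{gc}, and equation
\ref{parts} with $u=1$,
\[
 \int NR\,dV=-\int Q(\Hess f,h)\,dV=-\int J(h)(\nabla f)\,dV=0.
\]
Since $N-1$ has compact support, it follows that
$\tr S(N)=-(n-1)\Delta N-NR$ has integral zero. If $S(N)\le0$
everywhere, we conclude that $S(N)=0$. Equation \ref{divS} then gives
$N\,dR=0$, so $R$ is constant and hence zero. Taking the trace of
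$S(N)=0$ shows that $N$ is harmonic. Thus $N=1$ and $Df=0$, so $f=0$.
\done

\begin{lemma}\label{lem:kappa}
Under the hypotheses of theorem \ref{thm:negative}, there is a smooth
$\kappa\in C^{l+1,1/2}_{-q-1}$ satisfying both conditions in
(\ref{goal}).
\end{lemma}

\textit{Proof:} By lemma \ref{lem:substatic}, there are a linear
function $y$ of the coordinates and a nonzero smooth function $b$ of
compact support such that $S(N)(\nabla y,\nabla y)>0$ on the support of
$b$. For large $\lambda$, let
\[
 v=\lambda^{-1}b\sin(\lambda y).
\]
Then $dv=b\cos(\lambda y)\,dy+O(\lambda^{-1})$, and $v\to0$ in
$C^{0,1/2}$ as $\lambda\to\infty$. By lemma \ref{lem:iso} in appendix
\ref{app:iso}, the equation
\[
 \Div(\Lie_Xg)=\tfrac12v\,dR
\]
has a solution $X\in C^{l+2,1/2}_{-q}$. It is smooth, and $X\to0$ in
$C^{2,1/2}_{-q}$. The algebraic map $\pi$ is invertible, so we may
define $\sigma$ by
\[
 \pi(\sigma)=-v\Ric+\Lie_Xg.
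\]
Let $\kappa=\Hess v+\sigma$. Then $\pi(\kappa)=S(v)+\Lie_Xg$, so
$J(\kappa)=0$ by equation \ref{divS}.

Since $\sup\jx^{q+1}|\sigma|\to0$ and $2q+2>n$, we have $\sigma\to0$ in
$L^2$. As $\nabla v$ is bounded and has fixed compact support, the last
two terms in identity \ref{id:main} tend to zero. By the
Riemann-Lebesgue lemma,
\[
 \lim_{\lambda\to\infty}\int_MN\,Q(\kappa)\,dV
 =\frac12\int_Mb^2\,S(N)(\nabla y,\nabla y)\,dV>0.
\]
Any sufficiently large $\lambda$ will do. \done

\section{The Vacuum Constraint Equations}\label{sec:vacuum}

We now fix $\kappa$ as in lemma \ref{lem:kappa} and correct
$(g,h,\epsilon\kappa)$ to an exact vacuum solution. Following
Corvino-Schoen \cite{CS}, we use an elliptic family of variations
enlarged by a finite dimensional space.

\vspace{.1in}
\textit{Proof of theorem \ref{thm:negative}:} Let ${\cal X}$ be the
space of triples $Y=(w,X^1,X^2)$ in $C^{l+2,1/2}_{-q}$, consisting of a
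function and two vector fields. Let ${\cal Y}$ be the space of triples
in $C^{l,1/2}_{-q-2}$ consisting of a function and two one forms. The
constraint map $\Phi=(\mu,J^1,J^2)$ is a smooth map into ${\cal Y}$ from
a neighborhood of $(g,h,0)$ in the spaces of the theorem, and it
vanishes at $(g,h,0)$. Because $\mu$ is quadratic in $k^2$, its
derivative there is
\[
 \Phi'(\gamma,\sigma^1,\sigma^2)=\big(\mu',\,J',\,J(\sigma^2)\big),
\]
where $(\mu',J')$ is computed from $(\gamma,\sigma^1)$ as in section
\ref{sec:slices}. Define
\[
 TY=\big(wg,\ \pi^{-1}(\Lie_{X^1}g),\ \pi^{-1}(\Lie_{X^2}g)\big).
\]
Then $\Phi'T=A_0+K$, where
\[
 A_0Y=\big(-\tfrac{n-1}{2}\Delta w,\ \Div\Lie_{X^1}g,\ \Div\Lie_{X^2}g\big)
\]
and $K$ is a first order operator with smooth compactly supported
coefficients whose third component is zero. By lemma \ref{lem:iso},
$A_0:{\cal X}\to{\cal Y}$ is an isomorphism. Since $K$ is compact,
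$\Phi'T$ is Fredholm.

Let ${\cal Y}_0$ be the sum of the range of $\Phi'T$ and the space of
smooth compactly supported triples $(\rho,F,0)$. It contains a closed
subspace of finite codimension, so it is closed. Each $KY$ has compact
support and is of class $C^{l+1,1/2}$, so mollification shows that
$KY\in{\cal Y}_0$. Hence $A_0Y=\Phi'TY-KY\in{\cal Y}_0$ for all $Y$,
which means that ${\cal Y}_0={\cal Y}$. By lemma \ref{lem:linear}, there
is therefore a finite dimensional space $Z$ of smooth variations such
that
\begin{equation}\label{onto}
 (Y,z)\mapsto\Phi'(TY+z)
\end{equation}
maps ${\cal X}\times Z$ onto ${\cal Y}$. The elements of $Z$ lie in our
weighted spaces because $q<n-2$.

The map (\ref{onto}) has finite dimensional kernel. Restricting to a
closed complement of this kernel, we may apply the implicit function
theorem to
\begin{equation}\label{solve}
 \Phi\big((g,h,\epsilon\kappa)+TY+z\big)=0.
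\end{equation}
Since $J(\kappa)=0$, we have
$\Phi(g,h,\epsilon\kappa)=(\frac12\epsilon^2Q(\kappa),0,0)$. Thus for
small $\epsilon$ there is a solution with $(Y,z)=O(\epsilon^2)$. With
$\epsilon$ and $z$ fixed, equation \ref{solve} is a second order
quasilinear system for $Y$ with smooth coefficients. Its principal
symbol is close to that of $A_0$, so it is elliptic and $Y$ is smooth.

Write $TY+z=(\gamma,\sigma^1,\sigma^2)$, and let
\[
 g_\epsilon=g+\gamma,\qquad k^1_\epsilon=h+\sigma^1,\qquad
 k^2_\epsilon=\epsilon\kappa+\sigma^2.
\]
This data is vacuum and obeys the stated bounds. It remains to compute
its energy. The classical densities of $(g_\epsilon,k^1_\epsilon)$ are
$\big(-\frac12Q_{g_\epsilon}(k^2_\epsilon),0\big)$. They differ from
their linear part $(\mu',J')$ by terms which are at least quadratic in
$(\gamma,\sigma^1)$, and these are $O(\epsilon^4\jx^{-2q-2})$. Therefore
\[
 \mu'=-\tfrac12\epsilon^2Q(\kappa)+O(\epsilon^3\jx^{-2q-2}),\qquad
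 J'=O(\epsilon^4\jx^{-2q-2}).
\]
The errors are integrable, and $g$ is Euclidean near infinity. Letting
$r\to\infty$ in lemma \ref{lem:flux}, we get
\[
 (n-1)\omega\,E=-\frac{\epsilon^2}{2}\int_MN\,Q(\kappa)\,dV+O(\epsilon^3).
\]
The integral is positive by our choice of $\kappa$. \done

\section{Negative Energy Extensions}\label{sec:extension}

To prove theorem \ref{thm:extension}, we shrink the given data and
insert it far out in one of our negative energy examples. The error made
in gluing is absorbed by a superharmonic conformal factor, a device we
borrow from Lohkamp \cite{LOHKAMP}. By appendix \ref{app:conformal}, the
change
\begin{equation}\label{conformal}
 (g,k^\alpha)\mapsto\big(U^{4/(n-2)}g,\ U^{2/(n-2)}k^\alpha\big)
\end{equation}
preserves the dominant energy condition at every point where
\begin{equation}\label{super}
 -\Delta_gU\ge\sum_\alpha|k^\alpha|_g\,|dU|_g.
\end{equation}

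We use two positive radial functions on $\Real^n$. Let $\varphi$ be the
decaying solution of $-\Delta_\delta\varphi=\jx^{-n-1/2}$, so that
$\partial^j\varphi=O(\jx^{2-n-j})$. Let
\[
 \psi(x)=\int_{|x|}^\infty t^{1-n}\beta(t)\,dt,
\]
where $\beta(t)=\exp(-(t-1)^{-1/2})$ for $t>1$ and $\beta(t)=0$
otherwise. Then $\psi$ is smooth, is constant for $r=|x|\le1$, and
satisfies $-\Delta_\delta\psi=r^{1-n}\beta'(r)$. Since
$\beta'=\frac12(r-1)^{-3/2}\beta$ for $r>1$, we have
\begin{align}
 &|\partial\psi|+|\partial^2\psi|\le-C\Delta_\delta\psi
   &&\mbox{for }1\le r\le2,\label{psi1}\\
 &-\Delta_\delta\psi\ge C^{-1}r^{-n-1/2},\quad
   |\partial^j\psi|\le Cr^{2-n-j}\ \ (j=1,2)
   &&\mbox{for }r\ge2.\label{psi2}
\end{align}
In this section $C$ denotes constants depending only on $n$.

\vspace{.1in}
\textit{Proof of theorem \ref{thm:extension}:} Let $q=n-9/4$. Taking
first $f$ and then $\epsilon$ small in theorem \ref{thm:negative}, we
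obtain vacuum data $(g_-,k_-^\alpha)$ on $\Real^n$, with $k_-^\alpha=0$
for $\alpha\ge3$ and with energy $E_-<0$, whose distance from the
trivial data in $C^2_{-q}\times C^1_{-q-1}$ is less than any given
$\epsilon_0$.

For $p\in\Real^n$, consider $W=\varphi(x)+\psi(x-p)$ on the set
$|x-p|\ge3$, and let $d=\min(\jx,|x-p|)\ge1$. By (\ref{psi2}) we have
$-\Delta_\delta W\ge C^{-1}d^{-n-1/2}$, whereas
\begin{align*}
 |\Delta_{g_-}W-\Delta_\delta W|+\sum_\alpha|k_-^\alpha||dW|
 &\le C\epsilon_0\big(\jx^{-q}|\partial^2W|+\jx^{-q-1}|\partial W|\big)\\
 &\le C\epsilon_0\,d^{-n-q}.
\end{align*}
Since $q>1/2$, we can fix $\epsilon_0$, independently of $p$, so that
$W$ satisfies inequality \ref{super} for $(g_-,k_-^\alpha)$ on
$|x-p|\ge3$.

Now let $(g_+,k_+^\alpha)$ be the given data on $M$, with coordinates
$\tilde x$ on its end. For small $s>0$, rescale it to
$(s^2g_+,sk_+^\alpha)$, which preserves the dominant energy condition,
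and use the coordinates $x=p+s\tilde x$. As $s\to0$, the rescaled data
converges to $(\delta,0)$ in $C^2\times C^1$ on $1\le|x-p|\le3$. Let
$\chi$ be a fixed cutoff function of $|x-p|$ which is one for
$|x-p|\le2$ and zero for $|x-p|\ge3$. On $M$, consider the data
\begin{equation}\label{glued}
 \chi\cdot(s^2g_+,sk_+^\alpha)+(1-\chi)\cdot(g_-,k_-^\alpha)
\end{equation}
and the function
\[
 U=1+\tau\big[\chi\,\varphi(p)+(1-\chi)\varphi(x)+\psi(x-p)\big].
\]
Here $\chi$ and $U$ are extended as constants to the part of $M$ inside
the sphere $|x-p|=1$. Call this constant value $U_0$.

Apply the change (\ref{conformal}) to the data (\ref{glued}). The result
is asymptotically flat, with densities of order $\jx^{-n-1/2}$, and its
energy is
\[
 E_--\frac{2}{(n-2)\omega}\lim_{r\to\infty}\int_{S_r}\partial_rU\,dA
 =E_-+c_n\tau,
\]
where $c_n>0$ depends only on $n$. Fix $\tau>0$ so that this equals
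$E_-/2$.

We check the dominant energy condition one region at a time. Inside
$|x-p|=1$, the function $U$ is constant. On $1\le|x-p|\le2$, inequality
\ref{super} holds for small $s$ by (\ref{psi1}). On $|x-p|\ge3$, it
holds because $U=1+\tau W$. In each of these three regions the data
(\ref{glued}) satisfies the dominant energy condition, so the new data
does too. Finally, on $2\le|x-p|\le3$ the new data, translated by $-p$,
converges in $C^2\times C^1$ to
\[
 \big((1+\tau\psi)^{4/(n-2)}\delta,\ 0\big)
\]
as $|p|\to\infty$ and $s\to0$. This limit has $\mu>0$ and ${\cal J}=0$
by (\ref{psi2}). Hence we may fix $p$ so that the dominant energy
condition holds on all of $M$ for all small $s$.

Now multiply all lengths by $s^{-1}U_0^{-2/(n-2)}$. The resulting data
equals $(g_+,k_+^\alpha)$ inside the sphere $|\tilde x|=1/s$, and its
energy is $\frac12s^{2-n}U_0^{-2}E_-$. For small $s$, this region
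contains $\Omega$ and this energy is less than $E_0$. \done

\section{The Case of Equality}\label{sec:equality}

With one time dimension, equality produces a lapse and shift, and the
ambient spacetime is their Killing development \cite{BC}. The proof in
\cite{HPZ} for umbilic data uses repeated Killing developments. In
general, however, equality gives us a parallel null $m$-plane and not
$m$ parallel null vectors, so there are no preferred directions along
which to develop. We will instead use the whole bundle of null planes as
the ambient manifold. The construction is similar in spirit to the
Riemann extensions of Patterson-Walker \cite{PW}.

Given any initial data, let $V=TM\oplus\Real^m$, where the standard
basis $\eta_1,\dots,\eta_m$ of $\Real^m$ is orthogonal to $TM$ and has
$\langle\eta_\alpha,\eta_\beta\rangle=-\delta_{\alpha\beta}$. The
formulas
\begin{equation}\label{connection}
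 D_XY=\nabla_XY+\sum_\alpha k^\alpha(X,Y)\eta_\alpha,\qquad
 D_X\eta_\alpha=k^\alpha(X,\cdot)^\sharp
\end{equation}
define a metric connection on $V$. Let $F$ be its curvature. Since the
$k^\alpha$ are symmetric, the inclusion $\iota:TM\to V$, viewed as a
$V$-valued one form, has $d^D\iota=0$. Applying $d^D$ again gives the
Bianchi identity
\begin{equation}\label{bianchi}
 F(X,Y)Z+F(Y,Z)X+F(Z,X)Y=0,\qquad X,Y,Z\in TM.
\end{equation}

Suppose that $L\subset V$ is a parallel totally null subbundle of rank
$m$. Since $g$ is positive definite, $V=TM\oplus L$, and projection to
$\Real^m$ identifies the total space $\bar M$ of $L$ with
$M\times\Real^m$. Let $\Pi:\bar M\to M$ be the bundle projection. We
pull back $V$, $L$, and $D$ by $\Pi$ without changing their names. Let
$\xi$ be the tautological section of $L$ over $\bar M$, and define
\begin{equation}\label{theta}
 \theta=d\Pi+D\xi:T\bar M\to V,\qquad \bar g=\langle\theta,\theta\rangle.
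\end{equation}
The one form $D\xi$ takes values in $L$ and is the identity on vertical
vectors. Hence $\theta$ is an isomorphism at every point, and $\bar g$
has signature $(n,m)$. We use $\theta$ to identify $T\bar M$ with $V$.
Then $d\Pi$ becomes the projection onto $TM$ along $L$.

\begin{theorem}\label{thm:development}
(The Null Development)\\
The Levi-Civita connection of $\bar g$ is $D+C$, where $C$ vanishes
along the zero section. For every vector $A$, the skew endomorphism
$C_A$ corresponds to a bivector in $L\wedge L^\perp$.
\end{theorem}

\textit{Proof:} The connection $D$ preserves $\bar g$. Since
$d^D\iota=0$, its torsion is
\[
 d^D\theta(A,B)=F(d\Pi A,d\Pi B)\,\xi.
\]
Let $t(A,B,B')=\langle F(d\Pi A,d\Pi B)\xi,B'\rangle$. By the Koszul
formula,
\begin{equation}\label{koszul}
 2\langle C_AB,B'\rangle=-t(A,B,B')+t(B,B',A)-t(B',A,B).
\end{equation}
This is zero where $\xi=0$. We claim that $t$ vanishes if any one of its
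arguments is in $L$, and also if any two of its arguments are in
$L^\perp$.

The curvature preserves the parallel subbundles $L\subset L^\perp$. Thus
$t=0$ when its third argument is in $L^\perp$. Also, $t=0$ when its
first or second argument is in $L=\ker d\Pi$. The remaining case is
$A,B\in L^\perp$. Then $X=d\Pi A$ and $Y=d\Pi B$ are also in $L^\perp$,
and $Z=d\Pi B'$ differs from $B'$ by an element of $L$. By equation
\ref{bianchi},
\[
 t(A,B,B')=-\langle\xi,F(X,Y)Z\rangle
 =\langle\xi,F(Y,Z)X+F(Z,X)Y\rangle=0,
\]
since $F(Y,Z)X$ and $F(Z,X)Y$ lie in $L^\perp$. This proves the claim.

By equation \ref{koszul}, the two form $\langle C_A\cdot,\cdot\rangle$
vanishes when either argument is in $L$, so its bivector lies in
$\Lambda^2L^\perp$. It also vanishes on $L^\perp\times L^\perp$. The
inner product is nondegenerate on $L^\perp/L$, so the image of the
bivector in $\Lambda^2(L^\perp/L)$ is zero. Hence it lies in
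$L\wedge L^\perp$. \done

To apply this theorem we need the spinors of \cite{HPZ}. When $M$ is
spin, these are sections of a bundle $\bar{\cal S}$ associated with a
module over the Clifford algebra of $\Real^{n,m}$, with the convention
$v\cdot v=-\langle v,v\rangle$. In an orthonormal frame $e_i$ of $TM$,
their connection is
\[
 D_i=\nabla_i+\frac12\sum_{\alpha,j}k^\alpha_{ij}\,e_j\eta_\alpha.
\]
It is the spin lift of the connection (\ref{connection}), because
$[e_j\eta_\alpha,\eta_\beta]=2\delta_{\alpha\beta}e_j$ and
$[e_j\eta_\alpha,e_i]=2\delta_{ij}\eta_\alpha$. For a spinor $\Psi$ and
a unit vector $\eta\in\Real^m$, the vector with components
$\langle e_i\eta\Psi,\Psi\rangle$ has length at most $|\Psi|^2$, and
$\Psi$ is called \textit{null} if equality holds for every such $\eta$.

A spinor annihilated by a totally null $m$-plane $L$ is null. Indeed,
for each unit $\eta$ there is a unit $e\in TM$ with $e+\eta\in L$, and
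$(e+\eta)\Psi=0$ is equivalent to $e\eta\Psi=\Psi$. The same argument
applies to any other splitting of $V$ into space and time.

The only input we need from \cite{HPZ} is the following consequence of
Witten's identity (see theorem 3.6, lemma 4.1, and theorem 4.2 there),
which does not use umbilicity.

\begin{lemma}\label{lem:hpz}
(Hirsch-Payne-Zhang \cite{HPZ})\\
Under the hypotheses of theorem \ref{thm:rigidity}, there are
orthonormal vectors $e_1,\dots,e_m$ in $\Real^n$ with the following
property. The space $\Sigma_\infty$ of constant spinors fixed by
$e_1\eta_1,\dots,e_m\eta_m$ is nonzero, and each of its elements is the
limit at infinity of a $D$-parallel section of $\bar{\cal S}$.
\end{lemma}

\textit{Proof of theorem \ref{thm:rigidity}:} The space $\Sigma_\infty$
consists of the spinors annihilated by the totally null $m$-plane
$L_\infty$ spanned by the $e_\alpha+\eta_\alpha$. Conversely, the
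vectors which annihilate $\Sigma_\infty$ form a totally null subspace,
by the Clifford relation. This subspace has dimension at most $m$, so it
is $L_\infty$.

Let $\Sigma\subset\bar{\cal S}$ be the subbundle spanned by the parallel
spinors of lemma \ref{lem:hpz}, and let $L\subset V$ be the set of
vectors which annihilate $\Sigma$. Since Clifford multiplication is
parallel, $L$ is a parallel subbundle. In an asymptotically Euclidean
orthonormal frame, the coefficients of $D$ are $O(r^{-q-1})$, which is
integrable along a ray. Thus parallel transport from a point $x$ to
infinity along a ray converges to an isometry $V_x\to\Real^{n,m}$ and a
compatible isomorphism of Clifford modules. The latter takes $\Sigma_x$
onto $\Sigma_\infty$. Therefore $L$ is totally null of rank $m$, and
$\Sigma$ is exactly the bundle of spinors annihilated by $L$.

Let $(\bar M,\bar g)$ be given by equation \ref{theta}. Along the zero
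section, $\theta$ restricts to $\iota$ and the Levi-Civita connection is
$D$. Equation \ref{connection} then says that the induced metric is $g$,
that the $\eta_\alpha$ are parallel in the normal bundle, and that the
$k^\alpha$ are the second fundamental forms. This proves property 1.

Since $T\bar M\cong V$, the spin structure of $M$ induces one on
$\bar M$. Decomposing the Clifford module into irreducibles exhibits
$\Pi^*\bar{\cal S}$ as a sum of copies of the spinor bundle of $\bar M$.
By theorem \ref{thm:development}, $C_A$ is a sum of terms $\ell\wedge w$
with $\ell\in L$ and $w\in L^\perp$. Such a term kills $L$, so $L$ is
parallel for $\bar g$. On spinors it acts as a multiple of
$\ell w=-w\ell$, so it kills $\Sigma$. Hence the pullbacks of the
spinors of lemma \ref{lem:hpz} are parallel for $\bar g$, as are their
components in each copy of the spinor bundle. They span $\Sigma$ and
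they are null. This proves property 2.

Finally, let $\rho$ be any curvature endomorphism of $\bar g$, acting on
vectors and on spinors. It kills $\Sigma$. If $w\in L^\perp$ and
$\Psi\in\Sigma$, then $w$ anticommutes with $L$, so $w\Psi\in\Sigma$ and
\[
 (\rho w)\Psi=\rho(w\Psi)-w\,\rho\Psi=0.
\]
Thus $\rho w\in L$, and so $\langle\rho w,w'\rangle=0$ for all
$w,w'\in L^\perp$. Property 3 follows from the pair symmetry of the
curvature tensor. \done

\section{Open Problems}

The hypothesis of theorem \ref{thm:hpz} which we have not addressed is
that $M$ be spin. It is not needed for the classical inequality
\cite{HKLZ}, but we do not know whether $E\ge\|{\cal P}\|_{\tr}$, or
even $E\ge0$, holds for all commuting data on manifolds which are not
spin.

It would also be interesting to find other hypotheses which can replace
commutativity. For example, if $\tr k^\alpha=0$ for all $\alpha\ge2$,
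then $Q(k^\alpha)\le0$ for these $\alpha$. Inequality \ref{dec} then
implies the classical dominant energy condition for $(M,g,k^1)$, so the
classical theorem applies and gives $E\ge|P^1|$. Whether the full trace
norm inequality holds when every $k^\alpha$ is trace free is open.

\appendix

\section{Two Elliptic Operators}\label{app:iso}

The following fact is standard. We include the proof in the case we
need.

\begin{lemma}\label{lem:iso}
Let $g$ be a smooth metric on $\Real^n$ which is Euclidean outside a
ball, and let $l\ge0$ and $(n-2)/2<q<n-2$. Then $w\mapsto\Delta_gw$ and
$X\mapsto\Div_g(\Lie_Xg)$ are isomorphisms from $C^{l+2,1/2}_{-q}$ to
$C^{l,1/2}_{-q-2}$.
\end{lemma}

\textit{Proof:} Let $A_t$ be either operator for the metric
$(1-t)\delta+tg$, where $0\le t\le1$. Each $A_t$ is elliptic. It is also
injective. To see this, pair the equation $A_tY=0$ with $Y$ and
integrate by parts. The boundary terms are $O(r^{n-2-2q})$, so $Y$ is a
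constant in the first case and a Killing field in the second. A decaying
Killing field vanishes in the Euclidean region and hence everywhere, so
$Y=0$ in both cases.

For $t=0$ the operator has a fundamental solution which is homogeneous
of degree $2-n$. Since $0<q<n-2$, convolution with it takes sources of
order $\jx^{-q-2}$ to solutions of order $\jx^{-q}$. Scaled Schauder
estimates then show that the operator is an isomorphism for $t=0$.

Combining the estimate for $t=0$ near infinity with interior Schauder
estimates on a large ball $B$, we get
\[
 \|Y\|_{C^{l+2,1/2}_{-q}}\le
 C\big(\|A_tY\|_{C^{l,1/2}_{-q-2}}+\|Y\|_{C^0(B)}\big)
\]
uniformly in $t$. By injectivity and the Arzel\`a-Ascoli theorem, the
last term can be dropped after increasing $C$. The method of continuity
completes the proof. \done

\section{The Conformal Change of the Densities}\label{app:conformal}

Let $\hat g=e^{2u}g$ and $\hat k^\alpha=e^uk^\alpha$, where
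$e^u=U^{2/(n-2)}$. Then $\hat Q(\hat k^\alpha)=e^{-2u}Q(k^\alpha)$, so
the transformation law for scalar curvature gives
\[
 \hat\mu=e^{-2u}\Big(\mu-\frac{2(n-1)}{n-2}\,\frac{\Delta U}{U}\Big).
\]
For any symmetric 2-tensor $T$,
\[
 \Div_{\hat g}T=e^{-2u}\big(\Div T+(n-2)T(\nabla u,\cdot)-(\tr T)\,du\big).
\]
We apply this to $T=\hat\pi(\hat k^\alpha)=e^u\pi(k^\alpha)$. Using
$\tr\pi(k)=-(n-1)\tr k$, we find
\[
 \hat J^\alpha=e^{-u}\big(J^\alpha+(n-1)k^\alpha(\nabla u,\cdot)\big).
\]
The trace norm of a matrix is at most the sum of the lengths of its
rows. Measuring $\hat{\cal J}$ with $\hat g$, we conclude that
\[
 e^{2u}\big(\hat\mu-\|\hat{\cal J}\|_{\tr}\big)\ge
 \mu-\|{\cal J}\|_{\tr}
 +\frac{2(n-1)}{(n-2)U}\Big(-\Delta U-\sum_\alpha|k^\alpha|\,|dU|\Big).
\]
This is the statement used in section \ref{sec:extension}.

\end{document}
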